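\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\newtheorem{pro}[thm]{Problem}

\title{The product problem for rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F_1,\ldots,\F_s$ be families of subsets of $[n]$, where $\F_i$ is $k_i$-uniform and $k_1\ge\ldots\ge k_s$. Huang, Loh and Sudakov asked how large $\prod_i|\F_i|$ can be if there are no pairwise disjoint $A_1\in\F_1,\ldots,A_s\in\F_s$. We determine the maximum exactly whenever $k_1\le n/2$ and $k_2\le c_0n$, where $c_0>0$ is an absolute constant. The number of families is arbitrary, and the matching may be perfect. In particular, if all $k_i$ equal $k$, $sk\le n$ and $n/k$ exceeds an absolute constant, then the maximum is the larger of $\binom{n-1}{k-1}^2\binom nk^{s-2}$ and $\binom{sk-1}{k}^s$. For unequal uniformities further extremal examples appear. The proof is based on concentration and anticoncentration for random matchings.
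\end{abstract}

\section{Introduction}
We write $[n]$ for $\{1,\ldots,n\}$ and $\binom Xk$ for the family of $k$-element subsets of $X$. Logarithms are natural. Fix $s\ge2$, integers $k_1\ge\ldots\ge k_s\ge1$ and families $\F_i\subset\binom{[n]}{k_i}$. A {\it rainbow matching} is a choice of pairwise disjoint sets $A_1\in\F_1,\ldots,A_s\in\F_s$. Families that have none are called {\it cross-dependent}. Such a matching leaves
$$g:=n-(k_1+\ldots+k_s)$$
elements uncovered, and we always assume that $g\ge0$.

If all the families coincide, then their largest possible size is the subject of the Erd\H os Matching Conjecture \cite{E}; see \cite{FK,CLZ,CSW} for recent progress. Its rainbow version \cite{AH,HLS} bounds the size of the smallest of $s$ cross-dependent families; see \cite{KLLM,Ku}. Such a bound does not determine the largest product of the sizes, since a few small families can block all rainbow matchings while the others are complete. The product is the subject of the following question.

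\begin{pro}[Huang, Loh and Sudakov \cite{HLS}]\label{prob}
Find the maximum $P=P(n;k_1,\ldots,k_s)$ of $\prod_{i=1}^s|\F_i|$ over all cross-dependent families $\F_i\subset\binom{[n]}{k_i}$.
\end{pro}

Two stars with a common centre, together with $s-2$ complete families, give
$$P\ge P_*:=\binom{n-1}{k_1-1}\binom{n-1}{k_2-1}\prod_{i=3}^s\binom n{k_i}.$$
For $s=2$ and $k_1\le n/2$ we have $P=P_*$. This is due to Pyber \cite{Py} for $k_1=k_2$, and to Matsumoto and Tokushige \cite{MT} in general. The best result for arbitrary $s$ that we know of is that of Lu and Yu \cite{LY}. They proved that $P=P_*$ if $n$ is large and $g\ge n(Ck_1\log n/n)^{1/k_1}$, where $C$ is a constant. This condition forces $k_1\le\sqrt{n\log n}$, and for $k_1\ge2$ it also forces $g\ge\sqrt n$.

In this paper we solve Problem~\ref{prob} for every $g\ge 0$ and for uniformities that may be linear in $n$. The answer involves one more series of examples. For $g<h\le n$ put
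$$P_h:=\Big(\sum_{i=0}^{h-g-1}\binom hi\binom{n-h}{k_1-i}\Big)\prod_{j=2}^s\binom{n-h}{k_j}.$$

\begin{thm}\label{main}
There is an absolute constant $c_0>0$ such that, if $k_1\le n/2$ and $k_2\le c_0n$, then
$$P=\max\big(\{P_*\}\cup\{P_h:\ g<h\le5\log(n/k_2)\}\big).$$
In particular, $P=P_*$ whenever $g\ge5\log(n/k_2)$.
\end{thm}

In Section~\ref{sec2} we show that neither hypothesis can be omitted, and that the values $h>g+1$ are needed. They become unnecessary when $k_1$ is somewhat smaller.

\begin{cor}\label{cor}
There are absolute constants $c_1,C>0$ such that, if $k_1\log(n/k_2)\le c_1n$, then $P=\max\{P_*,P_{g+1}\}$. In particular, for all $s\ge 2$, $k\ge1$ and $n\ge\max\{s,C\}\cdot k$,
$$P(n;k,\ldots,k)=\max\Big\{\binom{n-1}{k-1}^2\binom nk^{s-2},\ \binom{sk-1}k^s\Big\}.$$
\end{cor}

For large $s$ and $g=O(\log s)$, the two terms divided by $\binom nk^s$ are $(1+o(1))s^{-2}$ and $e^{-g-1+o(1)}$. Thus the answer changes at $n=sk+2\log s+O(1)$, whatever the value of $k$. The closest earlier results for almost perfect matchings are those of Frankl \cite{F} and of Kolupaev and Kupavskii \cite{KoK}, which concern a single family.

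Our use of concentration follows the work of Kupavskii and Popova \cite{KP} on rainbow matchings in $[n]^k$, which builds on \cite{FK,KK}. They test the families against a random matching. Concentration disposes of all but a few critical families, and an anticoncentration theorem shows that the remaining obstruction must come from individual vertices. Our proof has a similar outline, with different tools. In Section~\ref{sec3} we obtain concentration for matchings with edges of different sizes from an inequality of Carlen, Lieb and Loss. In Section~\ref{sec4} we prove the anticoncentration statement that we need: almost complete families have a perfect rainbow matching unless almost all of them avoid some vertex. In Section~\ref{sec5} we combine the two and prove Theorem~\ref{main}.

\section{Examples of families with a large product}\label{sec2}

\begin{cla}\label{constr}
We have $P\ge P_h$ for every $g<h\le n$.
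\end{cla}
\begin{proof}
Fix a set $R$ of size $h$. Let $\F_1$ consist of the $k_1$-sets that have at most $h-g-1$ elements in $R$, and for $j\ge2$ let $\F_j$ consist of the $k_j$-sets that avoid $R$. A rainbow matching would leave at least $g+1$ elements of $R$ uncovered, which is impossible.
\end{proof}

It is convenient to normalize. Put $p_i=k_i/n$. After division by $\prod_i\binom n{k_i}$, the number $P_*$ becomes $p_1p_2$ and $P_h$ becomes $\gamma_h\pi_h$, where
$$\gamma_h=\Pp\big[|A\cap R|\le h-g-1\big],\qquad \pi_h=\prod_{j\ge2}\binom{n-h}{k_j}\Big/\binom n{k_j},$$
and $A$ is a uniformly random $k_1$-set. Note that $\pi_0=1$ and
\begin{equation}\label{eqpi}
\pi_h\le\pi_{h-1}\exp\Big(-\sum_{j\ge2}p_j\Big).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor} from Theorem~\ref{main}]
Put $L=\log(n/k_2)$. We have $p_2\le1/2$ and $p_2L\le p_1L\le c_1$, so Theorem~\ref{main} applies if $c_1$ is small. Suppose that $g+2\le h\le5L$. As $n\ge e^L$, we have $\sum_{j\ge2}p_j\ge1/3$. Also $\gamma_{g+1}\ge1-5Lp_1\ge e^{-1/3}$. By \eqref{eqpi}, $\gamma_h\pi_h\le e^{-1/3}\pi_{g+1}\le\gamma_{g+1}\pi_{g+1}$. Together with Claim~\ref{constr}, this gives the first statement. For the second, note that $P_{g+1}=\prod_i\binom{n-g-1}{k_i}$.
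\end{proof}

\begin{cla}
The values $h>g+1$ cannot be omitted from Theorem~\ref{main}, and neither can either of its two hypotheses.
\end{cla}
\begin{proof}
Let $k_1=s=n/2$ and $k_2=\ldots=k_s=1$, so that $g=1$. As $n\to\infty$, we have $p_1p_2\to0$, $\gamma_2\pi_2\to e^{-1}/4$ and $\gamma_3\pi_3\to e^{-3/2}/2>e^{-1}/4$.

Next, let $s=2$, $k_1=\lceil2n/3\rceil$ and $k_2=1$, with $n$ large. The formula would give $P_*$. However, $\F_1=\{A:\{1,2\}\subset A\}$ and $\F_2=\{\{1\},\{2\}\}$ have product $(4/3+o(1))P_*$.

Finally, let $s=3$, $k_1=k_2=k_3=k$ and $n=3k+6$, with $k$ large. The formula would give the normalized value $1/9+o(1)$. Take a set $X$ of size $\lfloor n/2\rfloor$, and let each family consist of the $k$-sets with more than $|X|/3$ elements in $X$. These families are cross-dependent, and by the central limit theorem their normalized product is $1/8+o(1)$.
\end{proof}

\section{Concentration}\label{sec3}

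In this section $V$ is a set of size $N$, and all random objects are uniformly distributed. For a function $f$ on $\binom Vk$ and a set $W\subset V$ with $|W|\ge k$, we denote by $f(W)$ the average of $f$ over $\binom Wk$.

The next inequality was proved by Carlen, Lieb and Loss \cite{CLL} for sets of size one; see \cite{BCLM} for extensions to larger sets. We include their semigroup argument, since it is short.

\begin{lem}\label{BL}
Let $B_1,\ldots,B_r$ be random pairwise disjoint subsets of $V$ of prescribed sizes, and let $f_1,\ldots,f_r$ be nonnegative functions. Then $\E\prod_if_i(B_i)\le\prod_i\big(\E f_i(B_i)^2\big)^{1/2}$.
\end{lem}
\begin{proof}
We may assume that the $f_i$ are positive. Write $B_i=\varphi(I_i)$, where the $I_i\subset V$ are fixed disjoint sets and $\varphi$ is a random permutation of $V$. Put $\Delta F(\varphi)=\sum_\tau(F(\varphi\tau)-F(\varphi))$, where $\tau$ runs over all transpositions. This operator commutes with right translations, so it preserves the space of functions of $\varphi(I_i)$. For $x\ge0$ let $u_i=(e^{x\Delta}f_i^2)^{1/2}$ and $\Phi(x)=\E\prod_iu_i$. The two sides of the inequality are $\Phi(0)$ and $\Phi(\infty)$, so it suffices to show that $\Phi'\ge0$.

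The derivative is a sum over $\tau$. Replacing $\varphi$ by $\varphi\tau$ changes at most two of the factors $u_i$. Call them $u,v$, using the constant $1$ if there are fewer than two. Let $u',v'$ be their new values, and let $U$ be the product of the other factors. By the AM--GM inequality, the contribution of $\tau$ is
$$\E\,U\Big(\frac{(u'^2-u^2)v}{2u}+\frac{(v'^2-v^2)u}{2v}\Big)\ge\E\,U(u'v'-uv)=0.\qedhere$$
\end{proof}

We deduce a version of the concentration inequalities of \cite{FK,KK}.

\begin{lem}\label{conc}
Let $f_i:\binom V{k_i}\to[0,1]$ for $i\in[r]$, and let $W\subset V$ be a random set of size $w\ge\sum_ik_i$. Put $Y=\sum_if_i(W)$ and $m=\E Y$. Then for $z>0$ and $M\ge m$,
$$\Pp[|Y-m|\ge z]\le2\exp\Big(-\frac{z^2}{4m+2z}\Big),\qquad \Pp[Y\ge M]\le\Big(\frac{em}M\Big)^{M/2}.$$
\end{lem}
\begin{proof}
Choose random disjoint $B_1,\ldots,B_r$ inside $W$. Then $Y=\E[\sum_if_i(B_i)\mid W]$. By Jensen's inequality and Lemma~\ref{BL}, for every real $x$ we have
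$$\E e^{xY/2}\le\prod_i\big(\E e^{xf_i(B_i)}\big)^{1/2}\le\exp\big(m(e^x-1)/2\big).$$
Hence $Y$ satisfies the square roots of the usual Chernoff bounds.
\end{proof}

We also use Bernstein's inequality, which holds for sampling without replacement by \cite[Theorem 4]{Ho}. If $\omega:V\to[-M,M]$, $W$ is a random $w$-set and $S=\sum_{v\in W}\omega(v)$, then\begin{equation}\label{bern}
\Pp[S\ge\E S+z]\le\exp\Big(-\frac{z^2}{2(w/N)\|\omega\|^2+2Mz}\Big),\qquad\text{where }\|\omega\|^2=\sum_v\omega(v)^2.
\end{equation}

Recall the orthogonal decomposition of functions on $\binom Vk$ into levels $0,1,2,\ldots$ (see \cite{GM}). Level $0$ consists of the constants, and level $1$ of the functions $B\mapsto\sum_{v\in B}a(v)$ with $\sum_va(v)=0$. Norms of these functions are taken with respect to the uniform probability measure. For $k\le w$ and $k<N$, the operator that sends $f$ to the function $W\mapsto f(W)$ on $\binom Vw$ respects the levels. On level $\ell$ it multiplies the squared norm by
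\begin{equation}\label{eqsing}
\prod_{i=0}^{\ell-1}\frac{(k-i)(N-w-i)}{(w-i)(N-k-i)}\le\lambda^{2\ell},\qquad\text{where }\lambda^2=\frac{k(N-w)}{w(N-k)}.
\end{equation}
For $w=N-k$, after passing to complements, this is the normalized adjacency operator of the Kneser graph. Its eigenvalue on level $1$ is $-k/(N-k)$.

For a family $\F_j\subset\binom V{k_j}$, let $c_j(W)$ be the proportion of the $k_j$-subsets of $W$ that are {\it not} in $\F_j$. We call $c_j(W)$ the {\it deficit} of $\F_j$ in $W$, and put $c_j=c_j(V)$. Let $d_j(v)$ be the proportion of sets not in $\F_j$ among the $k_j$-sets that contain $v$. A random choice of disjoint sets in $W$ shows the following.
\begin{equation}\label{eqavg}
\text{If }|W|\ge\sum_jk_j\text{ and }\sum_jc_j(W)<1,\text{ then }W\text{ contains a rainbow matching.}
\end{equation}

\begin{lem}\label{lin}
Let $\F_j\subset\binom V{k_j}$, $j\in J$, where $k_j<N$. Let $W$ be a random set of size $w\ge\sum_jk_j$. Put $Y=\sum_jc_j(W)$, $\delta=\sum_jc_j$ and $\lambda_j^2=\frac{k_j(N-w)}{w(N-k_j)}$.
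\begin{enumerate}
\item We have $\E Y=\delta$ and $\operatorname{Var}Y\le\delta\sum_j\lambda_j^2$.
\item If $1\le k_j\le N/2$ for all $j$, then $Y=\delta+\sum_{v\in W}\omega(v)+Z$, where
$$\omega(v)=\sum_j\frac{k_j}w\cdot\frac{N-1}{N-k_j}\,(d_j(v)-c_j),$$
and we have $\sum_v\omega(v)=0$, $\|\omega\|^2\le2\delta N/w$ and $\E Z^2\le\delta\sum_j\lambda_j^4$.
\end{enumerate}
\end{lem}
\begin{proof}
The indicator of the complement of $\F_j$ has squared norm $c_j$. By \eqref{eqsing}, the part of $c_j(W)$ on levels $\ge\ell$ has norm at most $\lambda_j^\ell\sqrt{c_j}$. The triangle and Cauchy--Schwarz inequalities give the bounds on $\operatorname{Var}Y$ and on $\E Z^2$, where $Z$ is the part of $Y$ on levels $\ge2$.

The level $1$ part of the indicator has coefficients $a_j(v)=\frac{N-1}{N-k_j}(d_j(v)-c_j)$, and its average over $\binom W{k_j}$ is $\frac{k_j}w\sum_{v\in W}a_j(v)$. Its squared norm is $\frac{k_j(N-k_j)}{N(N-1)}\|a_j\|^2\le c_j$. Thus $\|a_j\|^2\le2c_jN/k_j$ and $\|\omega\|\le w^{-1}\sqrt{2N}\sum_j\sqrt{k_jc_j}\le\sqrt{2\delta N/w}$.
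\end{proof}

The last lemma of this section is a counting version of the Matsumoto--Tokushige theorem. The idea of using the number of disjoint pairs inside one of the two families comes from the semidefinite method of Suda and Tanaka \cite{ST}.

\begin{lem}\label{pair}
Let $\mathcal A\subset\binom Vk$ and $\mathcal B\subset\binom V{k'}$ have densities $\alpha$ and $\beta$, and suppose that $p=k/N$ and $p'=k'/N$ lie in $(0,1/2]$. Let $D$ be the probability that a random disjoint pair of sets of sizes $k,k'$ lies in $\mathcal A\times\mathcal B$. Then $\alpha\beta\le pp'+2D$.
\end{lem}
\begin{proof}
We may assume that $\alpha\beta>pp'$ and, by symmetry, that $\beta>p'$. Put $\theta=p/(1-p)$, $\theta'=p'/(1-p')$ and $\lambda^2=\theta\theta'\le1$. Let $f_1$ and $f_2$ be the norms of the parts of $1_{\mathcal A}$ on level $1$ and on levels $\ge2$, so that $f_1^2+f_2^2=\alpha(1-\alpha)$. By \eqref{eqsing} and the Cauchy--Schwarz inequality,
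$$D\ge\alpha\beta-\lambda\sqrt{(f_1^2+\lambda^2f_2^2)\,\beta(1-\beta)}.$$
We shall show that
\begin{equation}\label{eqpair}
(f_1^2+\lambda^2f_2^2)(1-\beta)\le\alpha(1-p)(1-p').
\end{equation}
This gives $D\ge\alpha\beta-\sqrt{\alpha\beta pp'}\ge(\alpha\beta-pp')/2$, as required.

If $\alpha\ge p$, then \eqref{eqpair} is immediate, so let $\alpha<p$. The probability that two random disjoint $k$-sets both lie in $\mathcal A$ is nonnegative, and hence $\alpha^2-\theta f_1^2+\theta^2f_2^2\ge0$. Therefore
$$\theta(1+\theta)f_1^2\le\alpha\big(\alpha(1-\theta^2)+\theta^2\big)\le\alpha\big(p(1-\theta^2)+\theta^2\big)=\alpha\theta,$$
that is, $f_1^2\le\alpha(1-p)$. It follows that
$$f_1^2+\lambda^2f_2^2=(1-\lambda^2)f_1^2+\lambda^2\alpha(1-\alpha)\le\alpha(1-p)\big(1+\lambda^2\theta(1-\alpha/p)\big).$$
On the other hand, $1-\beta=(1-p')\big(1-\theta'(\beta/p'-1)\big)$. Since $\lambda^2\theta\le\theta'$ and $1-\alpha/p\le p/\alpha-1\le\beta/p'-1$, we obtain \eqref{eqpair}.
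\end{proof}

\section{Anticoncentration}\label{sec4}

Suppose that the deficits of the families are small, but that every partition of $V$ into sets of sizes $k_j$ has a part that is missing from its family. The number of such parts is then a random variable that never vanishes. The next theorem says that a single vertex must be responsible for this.

A family on an ordered ground set is {\it shifted} if it is closed under replacing an element of a set by a smaller element not in that set. For a shifted family $\F_j$, the function $d_j(v)$ is nondecreasing in $v$. Moreover, $c_j(W')\le c_j(W)$ if $W'$ is an initial segment of $W$. Indeed, a random $k_j$-subset of $W$ becomes a random $k_j$-subset of $W'$ when its elements outside $W'$ are replaced by random unused elements of $W'$.

\begin{thm}\label{anti}
The following holds for all sufficiently small $\eps>0$. Let $\F_j\subset\binom V{k_j}$, $j\in J$, be shifted, where $\sum_jk_j=N=|V|$ and $1\le k_j\le\eps^{30}N$. Suppose that $c_j\le\eps^{12}$ for all $j$, that $\sum_jc_j\le1/\eps$, and that the last element $u$ of $V$ satisfies
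$$\sum_j\frac{k_j}Nd_j(u)\le1-\eps.$$
Then the families have a rainbow matching.
\end{thm}
\begin{proof}
We split the problem into $T=\lceil\eps^{-12}\rceil$ smaller ones, each of which is solved by \eqref{eqavg}. Put each $j\in J$ independently into one of the groups $J_1,\ldots,J_T$, chosen uniformly. Let
$$w_i=\sum_{j\in J_i}k_j,\qquad \ell_i=\sum_{j\in J_i}k_jd_j(u),\qquad \delta_i=\sum_{j\in J_i}c_j.$$
The variances of $w_i$ and $\ell_i$ are at most $\eps^{30}N^2/T$. By Chebyshev's inequality, with probability $1-O(\eps^{28}T^2)$ all of them are within $\eps N/(10T)$ of their means. Also $\E\sum_i\delta_i^2\le\eps^{-2}/T+\eps^{11}\le2\eps^{10}$. Hence we can fix the groups so that, for all $i$,
$$w_i\ge\frac N{2T},\qquad \frac{\ell_i}{w_i}\le1-0.8\eps,\qquad\text{and}\qquad\sum_i\delta_i^2\le\eps^9.$$

Take a random partition of $V$ into sets $W_i$ of sizes $w_i$, and put $Y_i=\sum_{j\in J_i}c_j(W_i)$. By \eqref{eqavg}, it suffices to show that with positive probability all $Y_i$ are less than $1$. Write $Y_i=\delta_i+\sum_{v\in W_i}\omega_i(v)+Z_i$ as in Lemma~\ref{lin}. Since $d_j(v)\le d_j(u)$, we have
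$$\omega_i(v)\le(1+2\eps^{30})\ell_i/w_i\le1-0.7\eps\quad\text{for all }v,\qquad\text{and also}\qquad\frac{w_i}N\|\omega_i\|^2\le2\delta_i.$$
Call $v$ {\it large} for $i$ if $|\omega_i(v)|>\eps^2$. We consider three bad events for each $i$.

\begin{itemize}
\item $W_i$ contains two large elements. The expected number of large elements in $W_i$ is at most $2\delta_i/\eps^4$, so this event has probability at most $4\delta_i^2/\eps^8$. The sum over $i$ is at most $4\eps$.
\item The sum of $\omega_i$ over the elements of $W_i$ that are not large exceeds $0.1\eps$. Since $\sum_v\omega_i(v)=0$, the mean of this sum is at most $2\delta_i/\eps^2\le2\eps^{5/2}$. By \eqref{bern}, the probability is $\exp(-\Omega(1/\eps))$.
\item $Z_i>0.1\eps$. Here $\lambda_j^2\le k_j/w_i\le2T\eps^{30}$, so $\E Z_i^2\le2T\eps^{30}\delta_i$. The sum of the probabilities over $i$ is $O(T\eps^{27})$.
\end{itemize}
Thus with positive probability no bad event occurs. In that case $Y_i\le\eps^{9/2}+(1-0.7\eps)+0.2\eps<1$ for all $i$.
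\end{proof}

\section{Random matchings: proof of Theorem~\ref{main}}\label{sec5}

The lower bound was shown above, so we prove the upper bound. Put
$$q=p_2,\qquad L=\log(1/q),\qquad \eps=q^{1/100}.$$
Asymptotic notation refers to $q\to0$, and all implied constants are absolute. Note that $n\ge1/q$. Let $Q$ be the largest of $p_1p_2$ and the numbers $\gamma_h\pi_h$ with $g<h\le5L$. Suppose for a contradiction that there are cross-dependent families with densities $\mu_i=1-c_i$ such that
$$\Pi:=\prod_i\mu_i>Q.$$
Since $Q\ge q^2$, we have $\sum_ic_i\le2L$.

Simultaneous shifting preserves sizes and cross-dependence (see \cite{HLS}), so we assume that all $\F_i$ are shifted. If $g>\lceil5L\rceil$, then we add complete $1$-uniform families until $g=\lceil5L\rceil$. This changes neither $\Pi$ nor $Q$. So we assume that $g\le\lceil5L\rceil$, and hence $\sum_{j\ge2}p_j\ge1/2-o(1)$.

We divide the indices into three classes. Two indices $a,b$ with the smallest ratios $\mu_i/p_i$ are {\it special}. For any other index $j$ we have
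$$(\mu_j/p_j)^3\ge\frac{\mu_a\mu_b\mu_j}{p_ap_bp_j}\ge\frac{p_1p_2}{p_1p_2p_3}\ge\frac1q,$$
and therefore
\begin{equation}\label{eqns}
\mu_j\ge q^{-1/3}p_j,\qquad p_j\le q^{1/3}.
\end{equation}
A non-special index $j$ is {\it dense} if $c_j\le\eps^{13}$, and {\it sparse} otherwise. Let $J$ be the set of dense indices. There are at most $2L\eps^{-13}$ sparse indices, so
\begin{equation}\label{eqsmall}
\sum_{j\ge2,\ j\notin J}p_j\le\eps^{80},\qquad\text{and}\qquad\sigma:=\sum_{j\in J}p_j\ge1/2-o(1).
\end{equation}

Next we identify the vertices that the dense families avoid. Let
$$R=\Big\{v\in[n]:\ \sum_{j\in J}p_jd_j(v)>(1-2\eps)\sigma\Big\},\qquad h=|R|.$$
By shiftedness, $R$ is a final segment of $[n]$.

\begin{cla}
We have $h<5L$.
\end{cla}
\begin{proof}
Take $R'\subset R$ of size $h'=\min\{h,\lceil5L\rceil\}$. By inclusion--exclusion, $c_j\ge\sum_{v\in R'}p_jd_j(v)-h'^2p_j^2$. Summing over $j\in J$ gives $2L\ge h'(1-2\eps)\sigma-h'^2q^{1/3}$. Hence $h'\le(4+o(1))L$.
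\end{proof}

The main step is to show that a choice of sets for the two special families can almost always be completed, provided that it leaves at most $g$ elements of $R$. Let $(A_1,\ldots,A_s)$ be a random tuple of pairwise disjoint sets with $|A_i|=k_i$. Put $\delta=\sum_{j\ne a,b}c_j$, and define the event
$$\mathcal E=\big\{A_a\in\F_a,\ \ A_b\in\F_b,\ \ |R\setminus(A_a\cup A_b)|\le g\big\}.$$

\begin{cla}\label{key}
We have $\Pp[\mathcal E]\le q^{10}\min\{\delta,1\}$.
\end{cla}
\begin{proof}
Let $W=[n]\setminus\bigcup_{j\notin J}A_j$. This is a random set of size $\sigma n+g$. Let $v_0=n-h$ be the last element outside $R$. Denote by $d_j(v_0;W)$ the proportion of the $(k_j-1)$-subsets $B$ of $W\setminus\{v_0\}$ with $B\cup\{v_0\}\notin\F_j$. Call $W$ {\it good} if
\begin{enumerate}
\item $\sum_{j\in J}c_j(W)\le1/\eps$;
\item $c_j(W)\le\eps^{12}$ for all $j\in J$;
\item $\sum_{j\in J}p_jd_j(v_0;W)\le(1-\eps)\sigma$.
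\end{enumerate}
We first check, using Lemma~\ref{conc}, that each condition fails with probability at most $\eta:=q^{20}\min\{\delta,1\}$.

Condition 1 fails with probability at most $(e\delta\eps)^{1/(2\eps)}\le\eta$, since $\delta\le2L$.

For condition 2, apply the lemma to $r=\lfloor|W|/k_j\rfloor\ge\eps^{-30}$ copies of the indicator of the complement of $\F_j$. As $c_j\le\eps^{13}$, the failure probability for $j$ is at most $(ec_j\eps^{-12})^{r\eps^{12}/2}\le q^{21}c_j$. The sum over $j$ is at most $\eta$.

For condition 3, condition on whether $v_0\in W$. Apply the lemma on $[n]\setminus\{v_0\}$ to the functions $f_j(B)=q^{-1/3}p_j\cdot1[B\cup\{v_0\}\notin\F_j]$. Here $m=q^{-1/3}\sum_{j\in J}p_jd_j(v_0)\le q^{-1/3}(1-2\eps)\sigma$. The first inequality of the lemma bounds the failure probability by $2\exp(-\Omega(\eps^2q^{-1/3}))$, which is at most $\eta$ if $\delta\ge q^{10}$. If $\delta<q^{10}$, we note that $p_jd_j(v_0)\le c_j$, so $m\le q^{-1/3}\delta$. The second inequality, with $M=q^{-1/3}/3$, then gives the bound $(9\delta)^{M/2}\le\eta$.

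Let $\mathcal E'$ be the event that $\mathcal E$ holds and $A_j\in\F_j$ for all sparse $j$. We claim that if $\mathcal E'$ holds, then $W$ is not good. Suppose otherwise, and let $W_0$ consist of the first $\sigma n$ elements of $W$. Since $|W\cap R|\le g$, the last element $u$ of $W_0$ satisfies $u\le v_0$. By shiftedness, $c_j(W_0)\le c_j(W)$. Similarly, the value of $d_j(u)$ computed inside $W_0$ is at most $d_j(v_0;W)$: first replace $u$ by $v_0$, and then use that $W_0\setminus\{u\}$ is an initial segment of $W\setminus\{v_0\}$. By \eqref{eqns}, $k_j\le\eps^{30}|W_0|$ for $j\in J$. Thus Theorem~\ref{anti} gives a rainbow matching of the dense families in $W_0$. Together with the sets $A_j$, $j\notin J$, it contradicts cross-dependence. Hence $\Pp[\mathcal E']\le3\eta$.

If there are no sparse indices, we are done. Otherwise $\delta>\eps^{13}$, and so $\eta\ge q^{21}$. Reveal $A_a,A_b$ and then the sets $A_j$ with sparse $j$, one at a time. Just before $A_j$ is revealed, the unused elements form a random set of size at least $n/3$. Apply Lemma~\ref{conc} to $\lfloor n/(3k_j)\rfloor$ copies of the indicator of $\F_j$. By \eqref{eqns}, the density of $\F_j$ in the unused set is at least $(1-\eps^{13})\mu_j$, except with probability $2\exp(-\Omega(\eps^{26}q^{-1/3}))$. These exceptional probabilities add up to at most $\eta$. The product of $(1-\eps^{13})\mu_j$ over the sparse $j$ is at least $e^{-3L}\Pi\ge q^5$. Hence $\Pp[\mathcal E']\ge q^5\Pp[\mathcal E]-\eta$, and the claim follows.
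\end{proof}

We now distinguish two cases, which correspond to the two types of extremal examples.

\vspace{2mm}
\textbf{Case 1:} $h\le g$.

The last condition in the definition of $\mathcal E$ always holds. By Lemma~\ref{pair} and Claim~\ref{key},
$$\mu_a\mu_b\le p_ap_b+2q^{10}\delta\le p_1p_2(1+\delta).$$
Thus $\Pi\le\mu_a\mu_be^{-\delta}\le p_1p_2\le Q$, a contradiction.

\vspace{2mm}
\textbf{Case 2:} $h>g$.

Put $t=h-g-1$, $\gamma=\gamma_h$ and $\pi=\pi_h$. Since $g<h<5L$, we have $\gamma\pi\le Q$. Moreover,
\begin{equation}\label{eqgamma}
\gamma\ge\Pp[A_1\cap R=\emptyset]\ge2^{-h-1}\ge q^4.
\end{equation}
Let $\mathcal G_1,\ldots,\mathcal G_s$ be the families from the proof of Claim~\ref{constr} for our set $R$. Define the relative gains and losses
$$x_i=\frac{|\F_i\setminus\mathcal G_i|}{|\mathcal G_i|},\qquad y_i=\frac{|\mathcal G_i\setminus\F_i|}{|\mathcal G_i|},\qquad y=\sum_{j\ge2}y_j,$$
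so that $\Pi=\gamma\pi\prod_i(1+x_i-y_i)$. Our aim is to show that the gains are negligible compared with the losses. We first show that both are small.

\begin{cla}\label{near}
We have $y_1+y<\sum_ix_i=O(\eps L)$ and $\gamma\pi\ge(1-o(1))Q$.
\end{cla}
\begin{proof}
For $j\ge2$ the density of $\mathcal G_j$ is at least $1-hq$, and hence $x_j\le2\sum_{v\in R}p_j(1-d_j(v))$. By the definition of $R$ and by \eqref{eqsmall}, we get $\sum_{j\ge2}x_j=O(\eps L)$.

Let $\mu'=\gamma x_1$ be the density of $\F_1'=\F_1\setminus\mathcal G_1$. If $p_1\le\eps$, then $\mu'\le1-\gamma\le h\eps$, so $x_1=O(\eps L)$. Suppose that $p_1>\eps$. By \eqref{eqns}, the index $1$ is special, say $a=1$. If $A_1\in\F_1'$ and $A_b\in\F_b$, then $\mathcal E$ holds. So Lemma~\ref{pair} and Claim~\ref{key} give $\mu'\mu_b\le(1+o(1))p_1p_2$. Also $\prod_{j\ne1,b}\mu_j\le(1+o(1))\pi$ by the previous paragraph. Therefore
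$$Q<\Pi\le(1+o(1))(\gamma+\mu')\mu_b\pi\le(1+o(1))(\mu_b+\pi)Q.$$
By \eqref{eqpi}, $\pi\le e^{-1/2+o(1)}$, and so $\mu_b\ge1/3$. By Lemma~\ref{conc}, the density of $\F_b$ in $[n]\setminus A_1$ is at least $1/6$, except with probability $2\exp(-\Omega(1/q))\le q^{10}$. Hence $(\mu'-q^{10})/6\le\Pp[\mathcal E]\le q^{10}$, and \eqref{eqgamma} gives $x_1\le7q^6$.

Thus $\sum_ix_i=O(\eps L)$ in both situations. The other assertions follow from $\gamma\pi\le Q<\Pi\le\gamma\pi\exp(\sum_ix_i-y_1-y)$.
\end{proof}

Put $V=[n]\setminus R$ and $N=n-h$. For $j\ge2$, the deficit of $\F_j$ in $V$ is $y_j$.

\begin{cla}\label{gain1}
We have $x_1\le y/4$.
\end{cla}
\begin{proof}
Condition on $A_1\cap R=S$, where $|S|>t$. Then $W=V\setminus A_1$ is a random subset of $V$ of size
$$w=n-h-k_1+|S|\ge\sum_{j\ge2}k_j\ge n/3.$$
If $A_1\in\F_1$, then $Y:=\sum_{j\ge2}c_j(W)\ge1$ by \eqref{eqavg}. This is impossible if $y=0$, so let $y>0$. Apply part 2 of Lemma~\ref{lin}. We have $\E Y=y=O(\eps L)$, $\|\omega\|^2\le6y$ and $\lambda_j^2=O(p_1p_j)$, so that $\E Z^2=O(p_1^2qy)$. By \eqref{bern} and Chebyshev's inequality,
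$$\Pp[Y\ge1]\le\exp\big(-\Omega(y^{-1/2})\big)+O(p_1^2qy).$$
Since $y\le q^{1/200}$, the first term is at most $q^{10}y$. Averaging over $S$ and using \eqref{eqgamma}, we obtain $x_1\le q^6y+O(p_1^2q/\gamma)\,y$.

It remains to see that $p_1^2q/\gamma=o(1)$. If $h\le L/2$, this follows from $\gamma\ge2^{-h-1}$. If $h>L/2$, then Claim~\ref{near} gives $\gamma\pi\ge p_1q/2$, and hence $p_1^2q/\gamma\le\pi\le e^{-h/3}=o(1)$.
\end{proof}

\begin{cla}\label{gain2}
We have $\sum_{j\ge2}x_j\le(y_1+y)/4$.
\end{cla}
\begin{proof}
We first show that $\Pp[|A_1\cap R|=t]\ge\gamma/3$. This is trivial for $t=0$. If $t\ge1$, then $h-1>g$, and so $\gamma_{h-1}\pi_{h-1}\le Q\le(1+o(1))\gamma\pi$. By \eqref{eqpi},
$$\Pp[|A_1\cap R|\le t-1]\le\gamma_{h-1}\le(e^{-1/2}+o(1))\gamma\le2\gamma/3,$$
as required.

Consequently, $\F_1$ misses at most a $3y_1$-proportion of the $k_1$-sets that have exactly $t$ elements in $R$. Let $v$ be the first element of $R$. Since $t<h$, at least a $1/h$-proportion of the $t$-subsets of $R$ avoid $v$. Hence there is a $t$-set $S\subset R\setminus\{v\}$ for which the family
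$$\F_1^S=\Big\{A\in\binom V{k_1-t}:\ A\cup S\in\F_1\Big\}$$
has deficit at most $3hy_1$ in $V$.

Fix $j\ge2$. Let $B$ be a random $(k_j-1)$-subset of $V$, and put $\xi_j=\Pp[B\cup\{v\}\in\F_j]$. The set $W=V\setminus B$ has exactly $(k_1-t)+\sum_{i\ne1,j}k_i$ elements. Let $Y$ be the sum of the deficits in $W$ of $\F_1^S$ and of the families $\F_i$ with $i\ne1,j$. If $B\cup\{v\}\in\F_j$, then these families have no rainbow matching in $W$, and so $Y\ge1$ by \eqref{eqavg}. Apply part 1 of Lemma~\ref{lin}. We have $\E Y\le3hy_1+y=o(1)$ and $\lambda_i^2=O(p_ip_j)$. Chebyshev's inequality gives
$$\xi_j=O\big(q(hy_1+y)\big).$$

Finally, take a random $k_j$-set with a prescribed nonempty intersection with $R$. Replace one of its elements in $R$ by $v$, and the others by random unused elements of $V$. The result is distributed as $B\cup\{v\}$, and by shiftedness it lies in $\F_j$ whenever the original set does. Hence $x_j\le2hp_j\xi_j$. Summing over $j$ gives $\sum_{j\ge2}x_j=O(qL^2)(y_1+y)$.
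\end{proof}

Claims~\ref{gain1} and~\ref{gain2} give $\sum_ix_i\le(y_1+y)/2$, which contradicts Claim~\ref{near}. This finishes Case 2 and the proof of Theorem~\ref{main}.\qed

\section{Discussion}

Theorem~\ref{main} leaves two ranges of Problem~\ref{prob} open, and Section~\ref{sec2} shows that the answer is different in parts of both. The first is the range $k_2>c_0n$. Our constant $c_0$ is very small, and we made no attempt to optimize it. For equal uniformities, what remains is the case of bounded $n/k$, and hence of bounded $s$. Let $n=sk+g$ with $g$ a large constant and $k\to\infty$. Families defined by the size of the intersection with half of the ground set then have normalized product $2^{-s}+o(1)$, while two stars give $s^{-2}+o(1)$. The former is larger only for $s=3$, and the two agree for $s=2$ and $s=4$. This suggests the following question.

\begin{pro}
Does the formula for $P(n;k,\ldots,k)$ in Corollary~\ref{cor} hold for all $s\ge5$ and $n\ge sk$?
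\end{pro}

The second range is $k_1>n/2$. Here two stars need not be optimal even for $s=2$, so Lemma~\ref{pair} has to be replaced.

\begin{pro}
Determine $P(n;k_1,\ldots,k_s)$ for $k_1>n/2$ and $k_2=o(n-k_1)$.
\end{pro}

\end{document}
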